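\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\reals{{\mathbb R}}
\def\R{{\cal R}}
\def\eps{{\varepsilon}}

\begin{document}

\title{Sets with few distinct distances have lighter lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $n$ points in the plane determine at most $n/5$ distinct distances, then only
$O(n^{47/60}{\rm polylog}(n))$ of them can be collinear. This lowers the exponent
$43/52\approx 0.827$ of Raz, Roche-Newton and Sharir to $47/60\approx 0.783$.
The same bound holds for rectangular distances, on lines that are not axis-parallel.
The main new ingredient is a bound on the additive energy of the squared coordinates of
collinear points in such a set. The conjectured exponent $1/2$ remains open.
\end{abstract}

\section*{The problem and its background}

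Write $D(P)$ for the number of distinct distances between the points of an $n$-point set
$P\subset\reals^2$. This number is $O(n/\sqrt{\log n})$ for a square section of the integer
lattice~\cite{erd46}, and it is always $\Omega(n/\log n)$, by the theorem of Guth and
Katz~\cite{GK}. The sets that come close to the minimum are poorly understood.
Erd\H os~\cite{erd86} asked whether they must resemble a lattice. A line meets the square lattice
section in at most $\sqrt n$ points, and Sheffer's survey~\cite[Section 2]{Sh} asks whether
$D(P)=O(n/\sqrt{\log n})$ always restricts a line, or indeed any curve of bounded degree, to
$O(n^{1/2+\eps})$ points of $P$.

For lines, Sheffer, Zahl and de Zeeuw~\cite{SZZ} obtained the exponent $7/8$, assuming only that
$D(P)=o(n)$. Raz, Roche-Newton and Sharir~\cite{RRS} reduced it to $43/52$, assuming that
$D(P)\le n/5$, and we know of no later improvement. (The hypothesis $D(P)\le n$ would not do, as
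equally spaced collinear points show.) Both papers count incidences between points and hyperbolas.
The hyperbolas may coincide, and this is controlled by bounding the number of points on lines
orthogonal to the heavy one. In \cite{RRS} that bound comes from a convexity estimate of Li and
Roche-Newton~\cite{LR}. Bruner and Sharir~\cite{BS} obtain better results under the extra assumption
that the lines orthogonal or parallel to the heavy line contain $O(1)$ of the other points.

Tools of both kinds have recently been sharpened, by Chan and Zheng~\cite{CZ} for incidences with
circles and parabolas, and by Cushman, Demeter and Wu~\cite{CDW} for convex sumsets. We use neither
result. Note that the Szemer\'edi--Trotter term of the incidence bound already limits the calculation
in \cite{RRS} to the exponent $14/17\approx0.824$, however much the other terms are improved.

\section*{Our results}

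Our main result is as follows. Throughout, $O^*(\cdot)$ and $\Omega^*(\cdot)$ suppress powers of
$\log n$.

\begin{theorem}\label{main}
If $P\subset\reals^2$ consists of $n$ points and $D(P)\le n/5$, then every line $\ell$ satisfies
$$
|P\cap\ell|=O^*\left(n^{47/60}\right)=O(n^{0.784}).
$$
\end{theorem}

The \emph{rectangular distance} between $p=(p_x,p_y)$ and $q=(q_x,q_y)$ is
$R(p,q)=(p_x-q_x)(p_y-q_y)$; see Roche-Newton and Rudnev~\cite{RR}. Let $\R(P)$ be the number of
values that $R$ takes on $P\times P$. Here too the previous exponent was $43/52$, and axis-parallel
lines have to be excluded~\cite{RRS}.

\begin{theorem}\label{main2}
If $P\subset\reals^2$ consists of $n$ points and $\R(P)\le n/5$, then every line $\ell$ that is not
parallel to a coordinate axis satisfies
$$
|P\cap\ell|=O^*\left(n^{47/60}\right).
$$
\end{theorem}

We keep the double counting scheme of \cite{SZZ,RRS} and change it in two places. Take $\ell$ to be
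the $x$-axis. Coinciding hyperbolas correspond to additive relations among the squared ordinates of
points on vertical lines. We show that there are few such relations even when the vertical lines are
rich. This uses the distances from a vertical line to the whole of $P$, whereas the earlier proofs
use only distances with an endpoint on $\ell$. Second, we count only quadruples whose points are close
to one another in a combinatorial sense. This is the proximity method of Solymosi and
Zahl~\cite{SoZ}, which Das and Sheffer~\cite{DS} applied to distances between a line and a strip.

These results fall short of the exponent $1/2$. A remark after the proof of Theorem~\ref{main}
indicates what is missing.

\section*{Preliminary results}

The main argument rests on three statements. The first is the incidence bound for pseudo-parabolas,
specialized to hyperbolas as in \cite[Theorem 3]{RRS} and the discussion following it.

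\begin{theorem}[{\bf Agarwal et al.~\cite{lenses}, Marcus and Tardos~\cite{MT}}]\label{inc}
Up to a factor polylogarithmic in $N$, the number of incidences between $M$ points and $N$ distinct
hyperbolas of the form $(x-\alpha)^2-(y-\beta)^2=c$, with $c\ne0$, is
$$
O\left(M^{2/3}N^{2/3}+M^{6/11}N^{9/11}+M+N\right).
$$
\end{theorem}

The second is the cutting lemma; see also \cite[Lemma 4.5.3]{Mat}.

\begin{theorem}[{\bf Chazelle and Friedman~\cite{CF}}]\label{cut}
Given $N$ lines and $1<\rho<N$, the plane can be subdivided into $O(\rho^2)$ possibly unbounded
triangles, the interior of each of which meets at most $N/\rho$ of the lines.
\end{theorem}

The third is new. For finite sets $U,V\subset\reals$, let $r_{U-V}(z)$ be the number of pairs
$(u,v)\in U\times V$ with $u-v=z$, and define the additive energy
$$
E(U,V)=\sum_z r_{U-V}(z)^2=\sum_z r_{U-U}(z)\,r_{V-V}(z).
$$

\begin{theorem}\label{energy}
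Let $V\subset[0,\infty)$, $\Lambda\subset(0,\infty)\times\reals$ and $\Delta\subset\reals$ be finite
sets, with $n/10\le|\Lambda|\le n$ and $|\Delta|\le n$, where $n\ge2$. Suppose that
\begin{equation}\label{hyp}
(\sqrt v-\eta)^2+\xi\in\Delta\qquad\text{for all $v\in V$ and $(\eta,\xi)\in\Lambda$.}
\end{equation}
If $V$ is partitioned into blocks $V_1,\ldots,V_s$, each consisting of at most $b$ consecutive
elements of $V$, then
$$
\sum_{i,j=1}^s E(V_i,V_j)=O\left(n^{17/30}sb^2\log^2n+s^2b^2\right).
$$
\end{theorem}

In the application, $V$ consists of squared ordinates of points on a vertical line, and $\Lambda$
records the positions of the points of $P$ relative to that line. With a single block the theorem
reads $E(V,V)=O^*(n^{17/30}|V|^2)$. The version with several blocks is the one required by the
proximity method. The proof is independent of the rest of the paper and is given in the appendix.

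\section*{Proof of Theorem \ref{main}}

Choose coordinates so that $\ell$ is the $x$-axis, and put
$$
d(p,q)=(p_x-q_x)^2+\kappa(p_y-q_y)^2,\qquad \Delta=\{d(p,q)\mid p,q\in P\}.
$$
For Theorem~\ref{main} we have $\kappa=1$. The proof uses only that $\kappa\in\{1,-1\}$ and
$|\Delta|\le n/5+1$, so it will serve for Theorem~\ref{main2} as well.

Let $A=\{a\mid (a,0)\in P\}$, and write
$$
m=|A|=\lambda n^{47/60}.
$$
We may assume that $n$ is large and $\lambda\ge1$, and we must show that $\lambda=O^*(1)$.
The values of $d$ from the leftmost point of $P\cap\ell$ to the points of $P\cap\ell$ are distinct,
so $m\le n/5+1$. After a reflection, the set $P^+=\{p\in P\mid p_y\ge0\}$ has at least $n/2$ points.
For $p\in P^+$ define
$$
\varphi_p(a)=(a-p_x)^2+\kappa p_y^2,
$$
so that $\varphi_p(A)\subset\Delta$. For $p,q\in P^+$ with $p_y\ne q_y$, the equation
$\varphi_p(a)=\varphi_q(a')$ defines the hyperbola
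$$
\gamma_{p,q}:\quad (a-p_x)^2-(a'-q_x)^2=\kappa(q_y^2-p_y^2)
$$
in the $(a,a')$-plane. Two pairs define the same hyperbola exactly when they have the same triple
$(p_x,q_x,p_y^2-q_y^2)$.

Given a set $G$ of such pairs, let $w(\gamma)$ be the number of pairs in $G$ that define $\gamma$.
For $\Pi\subset A\times A$, put
$$
I(\Pi,G)=\sum_\gamma w(\gamma)\,|\gamma\cap\Pi|,\qquad W(G)=\sum_\gamma w(\gamma)^2 .
$$
We first show that many incidences force many coincidences.

\begin{lemma}\label{lower}
Let $\sigma\ge1$, and suppose that $|\Pi|=O(m^2/\sigma)$, $|G|=O(n^2/\sigma^2)$ and
$I(\Pi,G)=\Omega(m^2n/\sigma^2)$. Then
$$
W(G)=\Omega^*\left(\frac{n^2}{\sigma^2}
\min\left\{\frac{\sigma m^5}{n^{7/2}},\ \frac{m^2}{n},\ \frac m\sigma\right\}\right).
$$
\end{lemma}

\begin{proof}
Put $t_0=cm^2/n$, where the constant $c>0$ is small enough that $t_0|G|\le I(\Pi,G)/2$. Then at least
half of the incidences come from hyperbolas with at least $t_0$ points of $\Pi$. Let $S$ be the sum of
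$|\gamma\cap\Pi|^2$ over these (distinct) hyperbolas. By the Cauchy--Schwarz inequality,
$W(G)\ge I(\Pi,G)^2/(4S)$.

Since $t_0\ge cn^{17/30}$, Theorem~\ref{inc} shows that, for $t\ge t_0$, the number of our hyperbolas
with at least $t$ points of $\Pi$ is
$$
O^*\left(|\Pi|^3/t^{11/2}+|\Pi|^2/t^3+|\Pi|/t\right).
$$
No hyperbola contains more than $2m$ points of $A\times A$. Summing over dyadic values of $t$ gives
$$
S=O^*\left(\frac{|\Pi|^3}{t_0^{7/2}}+\frac{|\Pi|^2}{t_0}+m|\Pi|\right)
=O^*\left(\frac{n^{7/2}}{m\sigma^3}+\frac{m^2n}{\sigma^2}+\frac{m^3}{\sigma}\right),
$$
and the lemma follows.
\end{proof}

\paragraph{Light vertical lines.}
Let $P_0$ consist of the points of $P^+$ whose vertical line contains at most $n^{2/5}$ points of
$P^+$. We claim that $|P_0|<9n/20$.

Suppose otherwise. By the Cauchy--Schwarz inequality, the number of quadruples
$(a,a',p,q)\in A^2\times P_0^2$ with $\varphi_p(a)=\varphi_q(a')$ is at least
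$$
\frac{m^2|P_0|^2}{|\Delta|}\ge 2.2\,m^2|P_0|.
$$
At most $2m^2|P_0|$ of them have $p_y=q_y$, because $a,a',p$ then leave at most two choices for $q$.
Hence Lemma~\ref{lower} applies with $\sigma=1$, with $\Pi=A\times A$, and with $G$ the set of all
pairs in $P_0^2$ having different ordinates. As $m\ge n^{47/60}$, it gives
$W(G)=\Omega^*(n^{2+5/12})$. On the other hand, a pair $(p,q)$ is determined by $\gamma_{p,q}$ and
$p$, and $\gamma_{p,q}$ determines $p_x$. Thus $w(\gamma)\le n^{2/5}$ and $W(G)\le n^{2+2/5}$. This is
a contradiction, since $2/5<5/12$.

From now on we work with $P_1=P^+\setminus P_0$. This set has at least $n/20$ points, and it lies on
at most $n^{3/5}$ vertical lines.

\paragraph{Nearby quadruples.}
Set $\sigma=n^{1/6}$. Choose a set $T$ of $O(\sigma)$ real numbers such that the open intervals
between consecutive elements of $T$ cover $A$ and the abscissas of $P_1$, with each interval
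containing $O(m/\sigma)$ elements of $A$ and $O(n^{3/5}/\sigma)=O(n^{13/30})$ distinct abscissas.
By moving the elements of $T$ slightly, we also ensure that $\varphi_p(a)\notin\Delta$ for $a\in T$
and $p\in P_1$. In the rest of this section, ``interval'' means one of these intervals.

\begin{lemma}\label{groups}
The set $P_1$ can be partitioned into $O(\sigma^2)$ groups, so that each group $C$ has the following
properties.
\begin{enumerate}
\item[(i)] $|C|=O(n/\sigma^2)$.
\item[(ii)] The abscissas of $C$ lie in a single interval $J_C$.
\item[(iii)] On each vertical line, the points of $C$ are consecutive among the points of $P_1$.
\item[(iv)] There are at most $5n$ pairs $(J,\delta)$, with $J$ an interval and $\delta\in\Delta$,
such that $\delta\in\varphi_p(J)$ for some $p\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map each $p\in P_1$ to $p^*=(p_x,p_x^2+\kappa p_y^2)$ in an $(X,Y)$-plane. For $a\in T$ and
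$\delta\in\Delta$, let $L_{a,\delta}$ be the line $a^2-2aX+Y=\delta$. The sign of the nonzero number
$\varphi_p(a)-\delta$ tells on which side of this line $p^*$ lies. For each $a\in T$, add $n$ vertical
lines that separate the points $p^*$ exactly as the line $X=a$ does. We now have at most $2n|T|$
lines, and we apply Theorem~\ref{cut} with $\rho=3|T|$.

After a common, small, generic translation, which moves no point across any of our lines, each $p^*$
lies in the interior of a triangle. Group the points by triangle. Say that a line \emph{splits} a
group if the group has points on both of its sides. Each group is split by fewer than $n$ of our
lines. This gives (ii), and the convexity of the triangles gives (iii). To obtain (i), sort each group
lexicographically and cut it into runs of $\lceil n/\sigma^2\rceil$ points, with one shorter run if
necessary. This preserves the properties above and leaves $O(\sigma^2)$ groups.

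For (iv), fix $p_0\in C$. The interval $J_C$ accounts for at most $n$ pairs. On any other interval
$J=(a^-,a^+)$, each $\varphi_p$ with $p\in C$ is strictly monotone. So if $\delta\in\varphi_p(J)$,
then $\varphi_p-\delta$ has opposite signs at $a^-$ and $a^+$. There are two possibilities. Either the
same is true of $\varphi_{p_0}-\delta$, which happens for at most two intervals for each $\delta$. Or
one of $L_{a^-,\delta}$ and $L_{a^+,\delta}$ splits $C$, which happens for fewer than $2n$ pairs
$(J,\delta)$. The total is at most $5n$.
\end{proof}

Let $\Pi$ be the set of pairs $(a,a')\in A^2$ that lie in a common interval. Let $G$ be the set of
pairs $(p,q)\in P_1^2$ that lie in a common group and have $p_y\ne q_y$. Then
$$
|\Pi|=O(m^2/\sigma),\qquad |G|\le\sum_C|C|^2=O(n^2/\sigma^2).
$$
Label each $(a,p)\in A\times P_1$ by the interval of $a$, the group of $p$, and the value
$\varphi_p(a)$. By (iv), only $O(\sigma^2n)$ labels occur. By the Cauchy--Schwarz inequality, the
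number of quadruples $(a,a',p,q)$ in which $(a,p)$ and $(a',q)$ have the same label is therefore
$$
\Omega(m^2n/\sigma^2)=\Omega\left(mn\cdot n^{27/60}\right).
$$
Only $O(mn\cdot n^{26/60})$ of these have $p_y=q_y$. Indeed, given $a$ and $p$, property (ii) leaves
$O(n^{13/30})$ choices for $q$, and then there are at most two choices for $a'$. Hence
$I(\Pi,G)=\Omega(m^2n/\sigma^2)$. The three terms of the minimum in Lemma~\ref{lower} are now
$\lambda^5n^{35/60}$, $\lambda^2n^{34/60}$ and $\lambda n^{37/60}$, so
\begin{equation}\label{Wlow}
W(G)=\Omega^*\left(\lambda\, n^{17/30}\cdot n^2/\sigma^2\right).
\end{equation}

\paragraph{Coinciding hyperbolas.}
For an abscissa $x$ and a group $C$, put $V_{x,C}=\{p_y^2\mid p\in C,\ p_x=x\}$. Then
\begin{equation}\label{Wsum}
W(G)\le\sum_{x,x'}\sum_z\Big(\sum_C r_{V_{x,C}-V_{x',C}}(z)\Big)^2 .
\end{equation}
Fix $x$ and $x'$, possibly equal. For powers of two $b$ and $b'$, let $\mathcal C$ be the class of
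groups with
$$
b/2<|V_{x,C}|\le b,\qquad b'/2<|V_{x',C}|\le b',
$$
and put $s=|\mathcal C|=O(n^{1/3})$.

We apply Theorem~\ref{energy} to $V=\bigcup_{C\in\mathcal C}V_{x,C}$, with $\kappa\Delta$ in place of
$\Delta$ and with
$$
\Lambda=\left\{\left(q_y,\ \kappa(q_x-x)^2\right)\mid q\in P,\ q_y>0\right\}.
$$
Condition \eqref{hyp} holds because $\kappa d(p,q)=(p_y-q_y)^2+\kappa(q_x-x)^2$ when $p_x=x$. Each
element of $\Lambda$ arises from at most two points $q$, so $|\Lambda|\ge(n/2-m)/2\ge n/10$. By (iii),
the sets $V_{x,C}$ are blocks of consecutive elements of $V$. Since $s=O(n^{17/30})$, we obtain
$$
\sum_{C,C'\in\mathcal C}E(V_{x,C},V_{x,C'})=O^*\left(n^{17/30}sb^2\right),
$$
and the same holds with $x',b'$ in place of $x,b$. Rewriting $v_1-v_1'=v_2-v_2'$ as
$v_1-v_2=v_1'-v_2'$, and then using the Cauchy--Schwarz inequality, we get
\begin{align*}
\sum_z\Big(\sum_{C\in\mathcal C} r_{V_{x,C}-V_{x',C}}(z)\Big)^2
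&=\sum_{C,C'\in\mathcal C}\sum_z r_{V_{x,C}-V_{x,C'}}(z)\,r_{V_{x',C}-V_{x',C'}}(z)\\
&=O^*\left(n^{17/30}sbb'\right)\\
&=O^*\Big(n^{17/30}\sum_{C\in\mathcal C}|V_{x,C}|\,|V_{x',C}|\Big).
\end{align*}
There are $O(\log^2n)$ classes $\mathcal C$, so splitting the inner sum of \eqref{Wsum} into classes
costs only a factor $O(\log^2n)$. Summing over the classes and over $x,x'$ gives
$$
W(G)=O^*\Big(n^{17/30}\sum_C|C|^2\Big)=O^*\left(n^{17/30}\cdot n^2/\sigma^2\right).
$$
Comparison with \eqref{Wlow} shows that $\lambda=O^*(1)$, which proves Theorem~\ref{main}. \qed

\medskip
\noindent{\bf Remark.}
The exponent $47/60$ arises from comparing $m^2/n$ with the factor $n^{17/30}$ in
Theorem~\ref{energy}. To reach $1/2$ along these lines, one would want to replace that factor by
$n^{o(1)}$ for the sets at hand, and to remove the term $M^{6/11}N^{9/11}$ from Theorem~\ref{inc}.
We can do neither.

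\section*{Proof of Theorem \ref{main2}}

Write $\ell$ as $y=\mu x+c$, with $\mu\ne0$. The invertible affine map
$$
F(x,y)=\left(\frac{y-c+\mu x}{2},\ \frac{y-c-\mu x}{2}\right)
$$
takes $\ell$ to the $x$-axis. With $\kappa=-1$ in the definition of $d$, we have
$$
d(F(p),F(q))=\mu\,(p_x-q_x)(p_y-q_y)=\mu R(p,q).
$$
Thus $d$ takes at most $n/5$ values on $F(P)\times F(P)$, and the preceding section, applied to
$F(P)$, gives $|P\cap\ell|=O^*(n^{47/60})$. \qed

\appendix

\section*{Appendix: The additive energy of squared ordinates}

Here we prove Theorem~\ref{energy}. We show that large energy produces many short quadruples in $V$
with few shapes up to translation, and that \eqref{hyp} limits the number of such quadruples.

Several earlier ideas enter. Counting patterns of neighboring elements goes back to Solymosi's work
on consecutive differences~\cite{Sol}. Recording the slope of a curve as a coordinate, in order to
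control tangencies and lenses, is due to Ellenberg, Solymosi and Zahl~\cite{ESZ} and to Sharir and
Zahl~\cite{ShZ}. Lemma~\ref{four}(b) uses the reduction to planar incidences that underlies the
four-dimensional Elekes--Szab\'o theorem~\cite{RSZ}. A dyadic stopping rule similar to the one in the
last subsection appears in \cite[Section 3.2]{CZ}.

\subsection*{Preliminary results}

We use the elementary fact that a graph with $e$ edges has $O(e^{3/2})$ triangles, and the following
two results.

\begin{lemma}[{\bf Guth and Katz~\cite{GK}}]\label{poly}
For any $M$ points in the plane and any integer $D\ge1$, there is a nonzero polynomial of degree at
most $D$ such that each connected component of the complement of its zero set contains $O(M/D^2)$ of
the points.
\end{lemma}

\begin{lemma}[{\bf Fox et al., Theorem 1.1~\cite{FPSSZ}}]\label{zar}
Let $S,S'\subset\reals^2$ be finite. Consider a bipartite graph between $S$ and $S'$ whose edges are
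defined by a semi-algebraic relation of bounded description complexity. If the graph contains no
$K_{t,t}$, for a fixed $t$, then it has $O((|S||S'|)^{2/3}+|S|+|S'|)$ edges.
\end{lemma}

Fix real numbers $z_0<z_1<z_2<z_3$. Call $(u_0,u_1,u_2,u_3)$ \emph{admissible} if
\begin{equation}\label{adm}
u_j=\omega-2\eta\sqrt{z_j+f}\qquad(j=0,1,2,3)
\end{equation}
for some $\omega\in\reals$, $\eta>0$ and $f>-z_0$.

\begin{lemma}\label{four}
(a) The pairs $(z_j,u_j)$ with $j=0,1,2$ determine $\omega$, $\eta$ and $f$.

(b) For finite $S,S'\subset\reals^2$, the number of admissible quadruples with $(u_0,u_1)\in S$ and
$(u_2,u_3)\in S'$ is $O((|S||S'|)^{2/3}+|S|+|S'|)$. The implied constant does not depend on the $z_j$.
\end{lemma}

\begin{proof}
By \eqref{adm}, the $u_j$ are strictly decreasing and
\begin{equation}\label{quad}
z_j=\frac{(u_j-\omega)^2}{4\eta^2}-f.
\end{equation}
A quadratic polynomial is determined by its values at three points, which proves (a).

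For (b), admissibility is a semi-algebraic condition on the $z_j$ and $u_j$ jointly, so its complexity
is bounded. By Lemma~\ref{zar}, it suffices to show that two distinct pairs $(u_2,u_3)$ have at most
nine common completions $(u_0,u_1)$. Put $y_j=\sqrt{z_j+f}$ and
$$
\Gamma=\left\{\left(\frac{y_2-y_0}{y_3-y_2},\ \frac{y_2-y_1}{y_3-y_2}\right)\ \Big|\ f>-z_0\right\}.
$$
For $u_2>u_3$, the set of completions is $(u_2,u_2)+(u_2-u_3)\Gamma$. Distinct pairs thus give the
images of $\Gamma$ under distinct maps of the form $X\mapsto cX+X_0$, with $c>0$.

The curve $\Gamma$ is not contained in a line. Otherwise we would have an identity
$$
c_0(y_2-y_0)+c_1(y_2-y_1)+c_2(y_3-y_2)=0
$$
in $f$, with $(c_0,c_1)\ne(0,0)$. Differentiating and letting $f\downarrow-z_0$ gives $c_0=0$. The
identity then extends analytically to $f>-z_1$, and in the same way $c_1=0$.

By \eqref{quad}, the determinant with rows $(1,u_j,u_j^2,z_j)$ vanishes on admissible quadruples. With
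$(u_2,u_3)=(0,-1)$, it is a cubic polynomial in $(u_0,u_1)$ that vanishes on $\Gamma$. It is nonzero,
as the coefficient of $u_0^2u_1$ is $\pm(z_3-z_2)$. Since $\Gamma$ is an analytic image of an
interval, some irreducible factor $H$ of this cubic vanishes on all of $\Gamma$.

Suppose that two of our images, $h_1(\Gamma)$ and $h_2(\Gamma)$, share more than nine points. By
B\'ezout's theorem, $H\circ h_1^{-1}$ and $H\circ h_2^{-1}$ are proportional, so $h=h_2^{-1}h_1$
preserves the zero set of $H$. The map $h$ is a nonzero translation, or a homothety with positive ratio
different from $1$. The orbit of a point of $\Gamma$ that $h$ does not fix is therefore an infinite
subset of a line. The equation of this line divides $H$, so $\Gamma$ lies on it, a contradiction.
\end{proof}

\subsection*{Translated quadruples}

The \emph{span} of a quadruple $v_0<v_1<v_2<v_3$ is the interval $[v_0,v_3]$.

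\begin{lemma}\label{key}
Let $V$, $\Lambda$ and $\Delta$ be as in Theorem~\ref{energy}, and let $\zeta$ be a set of $K$ real
numbers. Suppose that $V$ contains $k$ quadruples with pairwise disjoint spans, each of which is a
translate of a subset of $\zeta$. Then
$$
k=O\left(Kn^{17/30}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $k\ge100$. For $q=(\eta,\xi)\in\Lambda$, put $\psi_q(v)=(\sqrt v-\eta)^2+\xi$.
This function takes each value at most twice and maps $V$ into $\Delta$, so $4k\le|V|\le2n$.

Write the $i$-th quadruple as $v_{ij}=z_{ij}+f_i$, $j=0,1,2,3$, with $z_{ij}\in\zeta$, and let $S_i$
be its span. An \emph{arc} is a pair $(i,q)$, with $q=(\eta,\xi)\in\Lambda$, such that $S_i$ contains
neither $0$ nor $\eta^2$. This excludes at most two indices $i$ for each $q$. To an arc we attach the
function
$$
g(z)=\psi_q(z+f_i),\qquad z_{i0}\le z\le z_{i3}.
$$
Its derivative $g'(z)=1-\eta/\sqrt{z+f_i}$ is never $0$ or $1$. The \emph{vertices} of the arc are the
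four points $(z_{ij},g(z_{ij}))\in\zeta\times\Delta$, and its \emph{chords} are the six pairs of
vertices.

The numbers $u_j=g(z_{ij})-z_{ij}$ satisfy \eqref{adm}, with $z_j=z_{ij}$, $f=f_i$ and
$\omega=f_i+\eta^2+\xi$. By Lemma~\ref{four}(a), the first three vertices determine $f_i$ and $q$.
They therefore determine $v_{i0}$, and hence the arc.

\paragraph{Shadows.}
Define the \emph{shadow} of an arc to be the set of points
$$
(\tau,\delta)=\left(\Big(\frac{g'(z)}{1-g'(z)}\Big)^2,\ g(z)\right),\qquad z_{i0}\le z\le z_{i3}.
$$
Here $\tau=(\sqrt{z+f_i}/\eta-1)^2$. So the shadow is the segment of the line
$$
L_q:\quad \delta=\xi+\eta^2\tau
$$
on which $\delta$ ranges over $\psi_q(S_i)$. The lines $L_q$ are distinct. For fixed $q$, each real
number lies in at most two of the intervals $\psi_q(S_i)$, so each point of $L_q$ lies in the shadows
of at most two arcs $(i,q)$.

We claim that \emph{two arcs with a common chord have intersecting shadows}. Let $g$ and $h$ be their
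functions, and let $(z,\delta)$ and $(z',\delta')$ be the common vertices. The inverse functions
$g^{-1}$ and $h^{-1}$ are differentiable between $\delta$ and $\delta'$, and they agree at both ends.
By Rolle's theorem they have equal derivatives at some intermediate value $\delta^*$. Thus $g$ and $h$
take the value $\delta^*$ with the same slope, which gives a common point of the two shadows.

\paragraph{Cells.}
Pick one point on the shadow of each arc, all of them distinct, and apply Lemma~\ref{poly} with
$D=\lfloor k/100\rfloor$. Call the resulting components \emph{cells}. Call an arc $(i,q)$ \emph{good}
if its shadow misses the zero set and $\psi_q(S_i)$ contains at most $8n/k$ elements of $\Delta$.

At most $D\le n/200$ of the lines $L_q$ lie in the zero set. For each of the other $q$, at most $2D$
shadows meet the zero set, and at most $k/4$ of the intervals $\psi_q(S_i)$ contain more than $8n/k$
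elements of $\Delta$. Since $2+2D+k/4\le k/2$, there are $\Omega(kn)$ good arcs.

The shadow of a good arc lies in a single cell. For a cell $U$, let $N_U$ be the number of good arcs
with shadow in $U$, and let $e_U$ be the number of distinct chords of these arcs. By the claim, no
chord is counted in two cells. Moreover, the two elements of $\Delta$ in a chord of a good arc are
fewer than $8n/k$ places apart in $\Delta$. Hence, for some $N=O(n/k)$ with $N\ge1$,
\begin{equation}\label{cells}
N_U\le N,\qquad \sum_U N_U=\Omega(kn),\qquad \sum_U e_U=O\left(K^2n^2/k\right).
\end{equation}

\paragraph{Counting in one cell.}
The first three vertices of an arc determine it, and they form a triangle in the graph of chords.
Thus $N_U=O(e_U^{3/2})$, and since $N_U\le N$,
\begin{equation}\label{b1}
N_U=O\left(N^{1/3}e_U\right).
\end{equation}

For a second bound, let $e_U(z,z')$ count those of the $e_U$ chords whose vertices have first
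coordinates $z<z'$. For each choice of $z_0<z_1<z_2<z_3$ in $\zeta$, apply Lemma~\ref{four}(b) to the
chords over $(z_0,z_1)$ and over $(z_2,z_3)$, replacing each vertex $(z,\delta)$ by the number
$\delta-z$. Summing over all choices and using H\"older's inequality, we get
$$
N_U=O\bigg(\Big(\sum_{z<z'}e_U(z,z')^{2/3}\Big)^2+K^2e_U\bigg)
=O\left(K^{4/3}e_U^{4/3}+K^2e_U\right).
$$
As $N_U\le N$, this gives $N_U=O((KN^{1/4}+K^2)e_U)$. Consequently
\begin{equation}\label{b2}
N_U=O\left(KN^{1/4}e_U\right).
\end{equation}
Indeed, this is immediate when $K\le N^{1/4}$, and otherwise it follows from \eqref{b1}.

The geometric mean of \eqref{b1} and \eqref{b2}, with weights $9/13$ and $4/13$, is
$N_U=O((KN)^{4/13}e_U)$. Summing over the cells and using \eqref{cells}, we obtain
$$
kn=O\left(\Big(\frac{Kn}{k}\Big)^{4/13}\frac{K^2n^2}{k}\right).
$$
That is, $(k/K)^{30/13}=O(n^{17/13})$, as required.
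\end{proof}

\subsection*{Proof of Theorem \ref{energy}}

Put $r(z)=\sum_i r_{V_i-V_i}(z)$. The quantity to be bounded is $\sum_z r(z)^2$, and we have
$r(z)\le|V|\le\min\{sb,2n\}$. Fix a power of two $w\le|V|$, and let
$$
Z=\{z\mid w\le r(z)<2w\}.
$$
An \emph{entry} is a pair $(v,f)$ of elements of the same block whose \emph{difference} $v-f$ lies in
$Z$. If $M$ is the number of entries, then $w|Z|\le M\le sb^2$, and $Z$ contributes at most $2wM$ to
our sum. The values of $w$ for which $M<48sb$ contribute $O(s^2b^2)$ in total. It therefore suffices
to prove that
\begin{equation}\label{goal}
wM=O\left(n^{17/30}sb^2\log n\right)\qquad\text{when }M\ge48sb.
\end{equation}

Put $L=48sb^2/M$, so that $L\ge48$. A \emph{row} consists of the entries with a given $f$, ordered by
$v$. A \emph{column} consists of the entries with a given $v$, ordered by $f$. Call an entry $(v,f)$
\emph{regular} if both of the following hold.
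\begin{itemize}
\item In its row it has three immediate predecessors and three immediate successors, and their first
coordinates are within $L$ places of $v$ in $V$.
\item In its column it has three immediate predecessors and three immediate successors, and their
second coordinates are within $L$ places of $f$ in $V$.
\end{itemize}
In one row, at most six entries lack these neighbors. For the others, the numbers of places from the
third predecessor to the third successor add up to at most $6b$, because the row lies within one
block. So at most $6+6b/L$ entries of a row fail the first condition, and similarly for columns. The
number of irregular entries is thus at most $12sb+12sb^2/L\le M/2$.

For $0\le j\le\lceil\log_2|Z|\rceil$, cut $Z$, from left to right, into runs of $2^j$ consecutive
elements, the last of which may be shorter. These are the \emph{runs of level $j$}. They are nested,
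and there are at most $2|Z|/2^j$ of them. Let each regular entry \emph{stop} at the run of lowest
level that contains its difference, and that contains the differences of at least four entries of its
row or of at least four entries of its column. The run of top level qualifies, and no run of level $0$
does.

If an entry stops at a run $\zeta$, then the half of $\zeta$ containing its difference contains the
differences of at most three entries of its row, and of at most three entries of its column. It
follows that
\begin{equation}\label{six}
\text{at most six entries of any one row or column stop at $\zeta$.}
\end{equation}

There are $O(\log n)$ levels, so $\Omega(M/\log n)$ entries stop at runs of one level $j$. Hence some
run $\zeta$ of that level stops
$$
\Omega\left(\frac{2^jM}{|Z|\log n}\right)=\Omega\left(\frac{|\zeta|\,w}{\log n}\right)
$$
entries. Suppose that at least half of them stop on account of their rows. (Otherwise, interchange
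rows and columns in what follows, and use $-\zeta$ in place of $\zeta$.)

Let $(v,f)$ be such an entry. The entries of its row with differences in $\zeta$ are consecutive in
the row, so we can choose four consecutive ones that include $(v,f)$. Their first coordinates form a
quadruple in $V$, which is contained in $\zeta+f$. By regularity, this quadruple lies within $L$
places of $v$. By \eqref{six}, each $v$ gives rise to at most six quadruples in this way. Thus the
span of each quadruple meets the spans of only $O(L)$ others, and we can greedily select
$$
k=\Omega\left(\frac{|\zeta|\,w}{L\log n}\right)
$$
quadruples with pairwise disjoint spans. Lemma~\ref{key} now gives $w/L=O(n^{17/30}\log n)$. Since
$wM=48sb^2\,w/L$, this is \eqref{goal}. Summing over the $O(\log n)$ values of $w$ completes the
proof. \qed

\end{document}
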